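# Vertex Connectivity via One Recursion on Bipartite Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Nanongkai, Panigrahi, Saranurak and Yingchareonthawornchai (STOC 2021) reduced the vertex connectivity of an $m$-edge undirected graph to unit-capacity maxflow instances of total size $\tilde O(m)$, using $\tilde O(m)$ additional time. Their proof treats three kinds of minimum cut, with two different algorithms and two kinds of linear sketch. We give a short, self-contained proof in which one algorithm handles every cut. It samples terminals and separates them recursively, and each step of the recursion is a sparse bipartite matching problem. The instances have total size $O(m\log^3 n)$, and the remaining work takes $O(m\log^4 n)$ time.

## 1 Introduction

A *separator* of an undirected graph is a set of vertices whose deletion leaves a disconnected graph. The *vertex connectivity* $\kappa$ is the least size of a separator, or $n-1$ for the complete graph on $n$ vertices. One maxflow call finds a smallest separator between two given vertices, so $O(n^2)$ calls determine $\kappa$. We write $m$ for the number of edges and $\delta$ for the minimum degree, and $\tilde O$ hides polylogarithmic factors.

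Becker et al. [BDD+82] used random sampling to lower the number of calls to $\tilde O(n)$. Henzinger, Rao and Gabow [HRG00] then obtained a running time of $\tilde O(mn)$, which stood for over twenty years. Near-linear time was later achieved for polylogarithmic $\kappa$ [FNY+20].

Li, Nanongkai, Panigrahi, Saranurak and Yingchareonthawornchai [LNPSY21] showed that maxflow instances of total size $\tilde O(m)$ suffice for every $\kappa$. After sparsifying the graph, they distinguish three cases, according to the size of the smaller side of the cut and the number of low-degree vertices in the separator. Two cases use a vertex version of the isolating cuts lemma [LP20, AKT21]. The third builds a small kernel for each sampled vertex, by a graph search implemented with norm-estimation and sparse-recovery sketches.

The closest later work is by Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai [BJMY25], who gave a reduction with $n^{o(1)}$ overhead for parallel and distributed models. They use sketches to cluster vertices with similar neighborhoods. Each cluster is then handled either by isolating cuts or by a separate algorithm for near-cliques. Isolating cuts can also be used on their own, at the price of an extra factor of about $\kappa$ [CQ21]. A deterministic algorithm with that factor is given in [JNSY25].

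### 1.1 Our Results

We reprove the main theorem of [LNPSY21], with explicit logarithmic factors.

**Theorem 1.1 (Main).** *For every constant $c>0$, there is a Monte Carlo algorithm that computes the vertex connectivity of an undirected graph with probability at least $1-n^{-c}$. Its $s$-$t$ maxflow calls are on unit-capacity graphs having $O(m\log^3 n)$ vertices and edges in total. All of its other work takes $O(m\log^4 n)$ time.*

The algorithm also outputs a separator of the reported size, unless the graph is complete. Both cost bounds hold for every outcome of the random choices. An $m^\alpha$-time maxflow algorithm with $\alpha\ge1$ therefore gives $\tilde O(m^\alpha)$ time for vertex connectivity, and the algorithm of [CKL+22] gives $m^{1+o(1)}$ time. We do not treat the separate result of [LNPSY21] on directed graphs.

The proof has no case distinction on the cut. It needs no sketches, clustering, kernel-size analysis, connectivity certificates or binary search on $\kappa$. The only outside result it uses is the maxflow-mincut theorem.

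### 1.2 Technical Overview

Let $L$ be the small side of a minimum vertex cut, and guess its size $\ell$ up to a factor of two. Then $L$ and its separator together have at most $\delta+\ell$ vertices. Sample about $n/(\delta+\ell)$ terminals. With probability $\Omega(\ell/(\delta+\ell))$, one terminal is in $L$ and all the others are on the opposite side. In that event an isolating cuts computation can locate $L$.

We thus need about $1+\delta/\ell$ trials, which looks too expensive when $\ell\ll\delta$. This is the regime in which the earlier reductions bring in a second algorithm. We keep the same algorithm and make each trial cost $\tilde O(\min\{m,n\ell\})$. That is enough, because $(\delta/\ell)\cdot n\ell\le 2m$.

**Cheap cuts (Section 3).** The basic step finds a set with fewest neighbors among those containing a given set $A$ of terminals. Any two vertices of $L$ have closed neighborhoods that differ in at most $2\ell$ places. So we may exclude from this set any vertex whose neighborhood is far from that of every terminal in $A$. Edges into the neighborhood of $A$ can be ignored as well, since that neighborhood is covered in any case. What remains is a bipartite matching problem with $O(\ell)$ edges per candidate vertex.

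To list these edges, we give equal names to equal blocks of the adjacency lists and skip every block that also belongs to a terminal in $A$. We never have to find out which terminal a vertex resembles.

**Recursion (Section 4).** We halve the terminals, compute one cheap cut, and recurse on both parts. Submodularity shows that $L$ stays with its terminal, even though the cut was optimized over a restricted set of candidates. The two parts are disjoint, so each vertex is a candidate only once per level. This disjointness replaces the bound on the number of vertices in a kernel, which is what requires the low-degree case distinction in [LNPSY21].

**Remarks.** The similarity of neighborhoods within $L$, the removal of edges into a source's neighborhood, and the sampling of terminals all come from [LNPSY21]. Minimizing the neighborhood size within a prescribed set is the formulation of [BJMY25], and its link to matching is classical. The recursion is a variant of isolating cuts [LP20, AKT21, CQ21], analyzed through a smallest side as in the theory of atoms [Wat70]. Naming blocks goes back to Karp, Miller and Rosenberg [KMR72], and skipping equal subtrees is familiar from Merkle trees [Mer87]. Our contribution is to sparsify *inside* the isolating cuts computation, against many terminals at once, so that the cases merge.

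## 2 Preliminaries

Let $G=(V,E)$ be a simple graph on $V=\{1,\dots,n\}$ with sorted adjacency lists. Disconnected and complete graphs can be recognized in linear time, so we assume that $G$ is neither. In particular, $n\le m+1$.

For $X\subseteq V$, let $N[X]$ consist of $X$ and all vertices adjacent to it, and let $N(X)=N[X]\setminus X$. We abbreviate $N[\{v\}]$ to $N[v]$, and define

$$f(X)=|N(X)|=|N[X]|-|X|,\qquad X^*=V\setminus N[X].$$

Costs will be measured by

$$\operatorname{vol}(X)=\sum_{v\in X}|N[v]|,\qquad \operatorname{vol}_\ell(X)=\sum_{v\in X}\min\{\ell,|N[v]|\}.$$

Call $X$ a *side* if both $X$ and $X^*$ are nonempty. If $X$ is a side, then $N(X)$ is a separator. Conversely, any component $X$ left by a separator is a side, and $N(X)$ is contained in that separator. Hence $\kappa$ is the minimum of $f$ over all sides. A vertex of minimum degree forms a side, so $\kappa\le\delta$.

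**Fact 2.1.** *For all $X,Y\subseteq V$:*

1. $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$.
2. $N(X^*)\subseteq N(X)$, *and so* $f(X^*)\le f(X)$.

*Proof.* For (1), we have $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. Take cardinalities and subtract $|X\cap Y|+|X\cup Y|=|X|+|Y|$. For (2), a vertex of $N(X^*)$ lies in $N[X]$. It is not in $X$, because no edge joins $X$ to $X^*$. ∎

**For the rest of the paper, fix a side $L$ with $f(L)=\kappa$ and with as few vertices as possible, and let $R=L^*$.** These two sets appear only in the analysis.

**Proposition 2.2.**

1. $f(R)=\kappa$, $R^*=L$, *and* $|R|\ge|L|$.
2. *If $\emptyset\ne L'\subseteq L$ and $f(L')\le\kappa$, then $L'=L$.*
3. *For $v,x\in L$, we have $|N[L]\setminus N[x]|<|L|$ and $|N[v]\,\triangle\,N[x]|<2|L|$.*

*Proof.* (1) The set $R$ is a side, since $L\subseteq R^*$. So $f(R)\ge\kappa$, and Fact 2.1(2) forces $N(R)=N(L)$. This gives $f(R)=\kappa$ and $R^*=L$. The choice of $L$ then gives $|R|\ge|L|$.

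(2) The set $L'$ is a side, since $R\subseteq (L')^*$. Now use the choice of $L$.

(3) We have $|N[L]|=|L|+\kappa\le|L|+\delta$. Both $N[v]$ and $N[x]$ are subsets of $N[L]$ of size greater than $\delta$, so each misses fewer than $|L|$ of its elements. ∎

All our maxflow calls are made through the following standard fact.

**Fact 2.3.** *A minimum vertex cover of a bipartite graph can be found with one maxflow call on a unit-capacity graph of proportional size, plus linear time.*

*Proof.* Direct the edges from left to right. Add an arc from a source $s$ to each left vertex and an arc from each right vertex to a sink $t$. Give every arc capacity one. For any cover $C$, deleting the $|C|$ arcs that join $C$ to $s$ or $t$ disconnects $t$ from $s$. So the minimum cut is no larger than the minimum cover.

Read a minimum cut from the residual graph of a maxflow, and choose from each cut arc an endpoint other than $s$ and $t$. Every path $s\to v\to u\to t$ contains a cut arc, so the chosen vertices form a cover. This cover is no larger than the cut, and hence is minimum. ∎

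## 3 Using Shared Neighborhoods

We say that a vertex $v$ is *$\ell$-close* to a set $A$ if $|N[v]\,\triangle\,N[x]|\le2\ell$ for some $x\in A$. Every vertex of $A$ is $\ell$-close to $A$. By Proposition 2.2(3),

$$\text{if } |L|\le\ell \text{ and } A\cap L\ne\emptyset, \text{ then every vertex of } L \text{ is } \ell\text{-close to } A.\tag{1}$$

The goal of this section is the following subroutine.

**Lemma 3.1 (Cheap Cuts).** *After $O(m\log^2n)$ preprocessing time, there is a deterministic procedure $\mathrm{Cut}(A,U,\ell)$, for $\emptyset\ne A\subseteq U\subseteq V$ and integers $\ell\ge1$, with these properties.*

- *It selects a set $W\subseteq U$ that includes all vertices of $U$ that are $\ell$-close to $A$.*
- *It returns a set $X$ minimizing $f(X)$ subject to $A\subseteq X\subseteq W$, together with $f(X)$.*
- *It makes one maxflow call, on a unit-capacity graph with $O(\operatorname{vol}_\ell(U))$ vertices and edges. Its other work takes $O((\operatorname{vol}(A)+\operatorname{vol}_\ell(U))\log n)$ time.*

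The flow instance is built by the next lemma, which we prove in Section 3.1.

**Lemma 3.2 (Listing).** *Within the preprocessing time and the time bound of Lemma 3.1, and without maxflow calls, one can compute a set $W\subseteq U$ that includes all vertices of $U$ that are $\ell$-close to $A$, together with the sets*

$$D(v)=N[v]\setminus N[A]\qquad(v\in W).$$

*Each of these sets has at most $2\ell$ elements.*

**Proof of Lemma 3.1.** Apply Lemma 3.2, and note that $A\subseteq W$. Let $H$ be the bipartite graph whose left vertices are $W$, whose right vertices are a separate copy of $N[W]\setminus N[A]$, and in which each $v\in W$ is joined to $D(v)$. Since $|D(v)|\le\min\{2\ell,|N[v]|\}$, this graph has size $O(\operatorname{vol}_\ell(U))$.

For $A\subseteq X\subseteq W$, let $C_X$ consist of the left vertices $W\setminus X$ and the right vertices $N[X]\setminus N[A]$. This is a vertex cover of $H$, and

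$$|C_X|=|W|-|X|+|N[X]|-|N[A]|=f(X)+|W|-|N[A]|.\tag{2}$$

Compute a minimum vertex cover $C$ by Fact 2.3, and let $X$ be the set of left vertices outside $C$. The left vertices in $A$ have no edges in $H$, so $A\subseteq X$. The cover $C$ must contain every $H$-neighbor of $X$. Thus $C\supseteq C_X$, and $C=C_X$ by minimality.

The term $|W|-|N[A]|$ in (2) does not depend on $X$, so $X$ is the required minimizer. We obtain $f(X)$ from (2) after computing $|N[A]|$ in $O(\operatorname{vol}(A))$ time. ∎

### 3.1 Proof of Lemma 3.2 (Listing)

**Preprocessing.** Fix a balanced binary tree with leaves $1,\dots,n$ and $h=O(\log n)$ levels. Identify each node with the interval $J\subseteq V$ of leaves below it. For every vertex $v$, store a copy of the subtree formed by the nodes $J$ that meet $N[v]$. Call $N[v]\cap J$ the *piece* of $v$ at $J$.

Each element of $N[v]$ lies in at most $h$ nodes. So the tree of $v$ has at most $h|N[v]|$ nodes, and its pieces have total length at most $h|N[v]|$. Over all vertices, the total length is $O(m\log n)$. Write out all pieces and sort them lexicographically, in $O(m\log^2n)$ time. Then label each stored node with an integer *name*, so that two nodes have the same name exactly when their pieces are equal as sets.

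**Query.** Mark the names of all pieces of all vertices in $A$. For each $v\in U$, run a depth-first search from the root of the tree of $v$, entering only nodes with unmarked names, and output the leaves entered. Abandon $v$ as soon as the search has entered more than $2\ell h$ nodes or more than $2\ell$ leaves. Let $W$ be the set of vertices that were not abandoned. Finally, erase the marks.

Marking and erasing take $O(h\operatorname{vol}(A))$ time. The search for $v$ takes $O(h\min\{\ell,|N[v]|\})$ time. This gives the claimed time bound.

**A completed search outputs $D(v)$.** Let $u\in N[v]$. If $u\in N[A]$, then $\{u\}$ is a piece of some vertex in $A$, so the leaf $u$ is not entered. If $u\notin N[A]$, then no piece containing $u$ is marked, because all marked pieces are subsets of $N[A]$. The search therefore reaches the leaf $u$.

**Close vertices are not abandoned.** Suppose that $|N[v]\,\triangle\,N[x]|\le2\ell$ with $x\in A$. If the search for $v$ enters $J$, then $N[v]\cap J\ne N[x]\cap J$, since otherwise this piece would be marked. So $J$ contains an element of $N[v]\,\triangle\,N[x]$. At most $2\ell h$ nodes, and at most $2\ell$ leaves, contain such an element. ∎

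## 4 Using Recursive Isolation

We say that a set $T$ *isolates* $x$ if $x\in T\cap L$ and $T\setminus\{x\}\subseteq R$. We allow $T=\{x\}$. In this section we divide the graph among the terminals so that an isolated terminal receives all of $L$.

**Lemma 4.1 (Isolation).** *Given a nonempty independent set $T$ and an integer $\ell\ge1$, one can deterministically compute pairwise disjoint sets $U_x\ni x$, for $x\in T$, such that*

$$\text{if } |L|\le\ell \text{ and } T \text{ isolates } x, \text{ then } L\subseteq U_x.$$

*After the preprocessing of Lemma 3.1, the maxflow instances have total size $O(\operatorname{vol}_\ell(V)\log n)$, and the other work takes $O((\operatorname{vol}(T)+\operatorname{vol}_\ell(V))\log^2n)$ time.*

We first show that a restricted minimizer does not split $L$. The second part below puts no condition on $W$, and this is why we may discard candidates.

**Proposition 4.2.** *Let $X$ minimize $f$ subject to $A\subseteq X\subseteq W$.*

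1. *If $A\cap L\ne\emptyset$ and $L\subseteq W$, then $L\subseteq X$.*
2. *If $A\subseteq R$ and $L\not\subseteq N[X]$, then $L\cap N[X]=\emptyset$.*

*Proof.* (1) The set $X\cup L$ is feasible, so $f(X\cup L)\ge f(X)$. Fact 2.1(1) gives $f(X\cap L)\le f(L)=\kappa$. Since $X\cap L$ is nonempty, it equals $L$ by Proposition 2.2(2).

(2) The set $X\cap R$ is feasible, so $f(X\cap R)\ge f(X)$. Fact 2.1(1) gives $f(X\cup R)\le f(R)=\kappa$. By Fact 2.1(2), the set

$$(X\cup R)^*=X^*\cap R^*=L\setminus N[X]$$

also has $f$-value at most $\kappa$. It is nonempty by assumption, so it equals $L$ by Proposition 2.2(2). ∎

**Proof of Lemma 4.1.** Run $\mathrm{Split}(T,V)$, defined as follows.

> **Algorithm 1:** $\mathrm{Split}(T',U)$, where $T'\subseteq U$
>
> 1. If $T'=\{x\}$, set $U_x=U$ and return.
> 2. Partition $T'$ into sets $A$ and $B$ whose sizes differ by at most one.
> 3. Let $X=\mathrm{Cut}(A,\;U\setminus N[B],\;\ell)$.
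> 4. Call $\mathrm{Split}(A,X)$ and $\mathrm{Split}(B,U\setminus X)$.

Since $T$ is independent, $A\subseteq U\setminus N[B]$, so Step 3 is a valid call. Its output satisfies $A\subseteq X\subseteq U\setminus N[B]$. Thus $B\subseteq U\setminus X$, and both recursive calls are valid. They receive disjoint parts of $U$, so the final sets $U_x$ are disjoint.

Suppose that $|L|\le\ell$ and that $T$ isolates $x$. We show by induction that $L\subseteq U$ in every call with $x\in T'$. This holds in the first call. For the inductive step, let $W$ be the set selected by $\mathrm{Cut}$ in Step 3.

- If $x\in A$, then $B\subseteq R$, so $L\subseteq U\setminus N[B]$. By (1), we have $L\subseteq W$. Proposition 4.2(1) gives $L\subseteq X$.
- If $x\in B$, then $A\subseteq R$. Also $x\notin N[X]$, because $X$ avoids $N[B]$. Proposition 4.2(2) gives $L\subseteq U\setminus X$.

Hence $L\subseteq U_x$.

The recursion has depth $O(\log n)$. At each depth the sets $U$ are pairwise disjoint, and so are the sets $T'$. Outside $\mathrm{Cut}$, a call takes $O(\operatorname{vol}(T')+|U|)$ time. Summing this and the bounds of Lemma 3.1 over each depth gives the stated costs. ∎

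## 5 Putting Everything Together

Run the preprocessing of Lemma 3.1 once, and record the side formed by a vertex of minimum degree. Then, for each power of two $\ell=1,2,4,\dots$ up to $n$, put

$$q=\min\{\delta+\ell,\;n-1\},\qquad r=\lfloor n/q\rfloor,$$

and perform $\lceil 22c(1+\delta/\ell)\ln n\rceil$ independent trials of Algorithm 2. At the end, take a recorded set $X$ with least $f(X)$, and return $f(X)$ and $N(X)$.

> **Algorithm 2:** one trial
>
> 1. Draw $r$ vertices independently and uniformly. Discard those with $|N[x]|>q$. Let $T$ be the set of remaining vertices that have no neighbor among the remaining vertices. If $T$ is empty, end the trial.
> 2. Compute the sets $U_x$ by Lemma 4.1.
> 3. For each $x\in T$, draw $y$ uniformly from $V\setminus N[x]$, and record $\mathrm{Cut}(\{x\},\;U_x\setminus N[y],\;\ell)$.

The set $T$ is independent. In Step 3, the vertex $y$ exists because $|N[x]|\le q<n$, and we have $x\in U_x\setminus N[y]$. The recorded set $X$ satisfies $x\in X$ and $y\in X^*$, so it is a side. The algorithm therefore always returns a separator.

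**Proposition 5.1.** *If $|L|\le\ell<2|L|$, then a trial records a side $X$ with $f(X)=\kappa$ with probability at least $\frac{1}{22(1+\delta/\ell)}$.*

*Proof.* We have $|N[L]|\le q$, because $|N[L]|\le|L|+\delta$ and $R\ne\emptyset$. We also have $n/(2q)\le r\le n/q$, and so $|N[L]|/n\le1/r$. The probability that one draw lies in $L$ and all other draws lie in $R$ is

$$r\,\frac{|L|}{n}\left(1-\frac{|N[L]|}{n}\right)^{r-1}\;\ge\;\frac{|L|}{2q}\left(1-\frac1r\right)^{r-1}\;\ge\;\frac{|L|}{2eq},$$

where the powers are read as $1$ when $r=1$.

Condition on this event, and let $x$ be the draw in $L$. Since $N[x]\subseteq N[L]$, we have $|N[x]|\le q$, and no other draw is adjacent to $x$. So $x\in T$ and $T$ isolates $x$. Lemma 4.1 gives $L\subseteq U_x$.

The set $V\setminus N[x]$ consists of $R$ and $N[L]\setminus N[x]$. By Proposition 2.2, $|N[L]\setminus N[x]|<|L|\le|R|$. Hence the vertex $y$ drawn for $x$ lies in $R$ with probability at least $1/2$.

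When $y\in R$, we have $L\subseteq U_x\setminus N[y]$. By (1), $L$ is then a feasible set for the call to $\mathrm{Cut}$ in Step 3. The recorded side thus has $f(X)\le f(L)=\kappa$, and equality follows. Altogether, the success probability is at least

$$\frac{|L|}{4eq}\;\ge\;\frac{\ell}{8e(\delta+\ell)}\;\ge\;\frac{1}{22(1+\delta/\ell)}.\qquad∎$$

**Proof of Theorem 1.1.** Since $|L|\le n/2$, one of the values of $\ell$ satisfies $|L|\le\ell<2|L|$. By Proposition 5.1, the probability that all trials for this value fail is at most $n^{-c}$.

It remains to bound the cost. In every trial,

$$\operatorname{vol}(T)\le rq\le n\le\operatorname{vol}_\ell(V).$$

Step 1 takes $O(n)$ time. In Step 3, we draw $y$ in $O(|N[x]|)$ time by choosing a random rank and scanning the sorted list $N[x]$. We form $U_x\setminus N[y]$ in $O(|U_x|\log n)$ time by binary search. The sets $U_x$ are disjoint, so Lemmas 3.1 and 4.1 show that a trial uses maxflow instances of total size $O(\operatorname{vol}_\ell(V)\log n)$ and takes $O(\operatorname{vol}_\ell(V)\log^2n)$ further time.

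Since $\operatorname{vol}_\ell(V)\le\min\{2m+n,\;n\ell\}$, we have

$$\left(1+\frac{\delta}{\ell}\right)\operatorname{vol}_\ell(V)\;\le\;(2m+n)+\delta n\;=\;O(m).$$

All trials for one value of $\ell$ therefore use instances of total size $O(m\log^2n)$ and take $O(m\log^3n)$ further time. There are $O(\log n)$ values of $\ell$, which proves the theorem. ∎

**Remarks.** As in [LNPSY21], every call can be viewed as an undirected $s$-$t$ vertex connectivity problem. With the directions in Fact 2.3 ignored, the separators between $s$ and $t$ are exactly the vertex covers.

The calls can also be batched. Across all trials, the bipartite graphs at one depth of $\mathrm{Split}$ can be solved together as a disjoint union, and so can those from Step 3 of Algorithm 2. This leaves $O(\log n)$ maxflow calls, each on a graph of size $O(m\log^2n)$.
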